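\documentclass{article}
\usepackage{amsmath,amsthm,amssymb,booktabs,fullpage,algorithm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TC}{\mathrm{TC}}
\newcommand{\Ent}{\mathrm{Ent}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\dist}{\mathrm{dist}}
\allowdisplaybreaks

\title{Pure Differentially Private All-Pairs Distances with Error $n^{1/4+o(1)}$\\ for Arbitrary Weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the private distance problem, we are given a public graph on $n$ vertices with private nonnegative edge weights, and the goal is to release shortest-path distances with small additive error. We consider the setting where neighboring inputs differ on one edge by at most one. We give a pure $\epsilon$-differentially private mechanism that releases all distances with error $n^{1/4+o(1)}$, for every graph and with no bound on the weights. More generally, it releases any $k$ distances with error $\min\{k,n\}^{1/4}n^{o(1)}$. These exponents are optimal, even under approximate privacy. The best prior bounds for all pairs were $\widetilde O(n^{1/2})$ under pure privacy and $\widetilde O(n^{1/3})$ under approximate privacy. The mechanism is not computationally efficient. It rests on a bound on the number of essentially different distance tables near any one input.
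\end{abstract}

\section{Introduction}

The map of a road network is public, but its travel times are computed from the trips of individuals. Sealfon \cite{Sea} modeled this by a public graph $(V,E)$ with private weights $w\in\R^E_{\ge0}$. He asked how accurately the distances $d_w(u,v)$ can be released under differential privacy. Adding noise to every edge gives error $\widetilde O(n)$. This was improved to $\widetilde O(n^{1/2})$ \cite{CGK,FLL} and recently to $n^{1/3+o(1)}$ \cite{FLZ} and $\widetilde O(n^{1/3})$ \cite{TE}, all under approximate privacy. Under pure privacy the best bound is $\widetilde O(n^{1/2})$ \cite{TE}.

The best lower bound is $\widetilde\Omega(n^{1/4})$ \cite{BDG}. It holds even if the shortest paths are public, and in that case it is tight \cite{DGUW}. Fan, Liu and Zou \cite{FLZ} asked how much more error is needed when the paths depend on the private weights. They studied single-edge adjacency and showed that on planar graphs the exponent is still $1/4$ under approximate privacy. For general graphs they left a gap between $1/4$ and $1/3$.

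In this work, we close that gap in their model, and we do so under pure privacy.

\subsection{Our contributions}

Two weight vectors are \emph{neighbors} if they differ on one edge, by at most $1$. Our main result is the following.

\begin{thm}\label{thm:main}
For every $\gamma>0$ there is an $n_0$ such that the following holds for $n\ge n_0$ and $\epsilon\ge e^{-\sqrt{\ln n}}$. For every connected undirected graph on $n$ vertices and every set of $k$ vertex pairs, there is an $\epsilon$-differentially private mechanism that, on every input $w\in\R^E_{\ge0}$, with probability at least $1-1/n$, estimates all $k$ distances within
\[
\min\{k,n\}^{1/4}\,n^{\gamma}.
\]
\end{thm}

In particular, the error is $n^{1/4+o(1)}$ for all pairs, and $\min\{h^{1/2},n^{1/4}\}n^{o(1)}$ for all pairs among $h$ terminals.

\begin{table}[h]
\centering
\caption{Additive error on general graphs with unbounded weights and constant $\epsilon$. Polylogarithmic factors are suppressed, and the terminal bounds are for $h\le\sqrt n$.}
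\begin{tabular}{lllll}
\toprule
Work & Adjacency & Privacy & All pairs & $h$ terminals\\
\midrule
Chen et al.\ \cite{CGK} & $\ell_1$ & approximate & $n^{1/2}$ & $h$\\
Fan, Liu and Zou \cite{FLZ} & single edge & approximate & $n^{1/3+o(1)}$ & $h^{1/2+o(1)}$\\
Tofighi Mohammadi and Ebrahimi \cite{TE} & $\ell_1$ & approximate & $n^{1/3}$ & $h^{1/2}$\\
Tofighi Mohammadi and Ebrahimi \cite{TE} & $\ell_1$ & pure & $n^{1/2}$ & $h$\\
Theorem \ref{thm:main} & single edge & pure & $n^{1/4+o(1)}$ & $h^{1/2}n^{o(1)}$\\
\midrule
Lower bound \cite{BDG,FLZ} & single edge & approximate & $n^{1/4}$ & $h^{1/2}$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Comparison with prior works}

\textbf{Comparison with the lower bound.} For small constant privacy and failure parameters, error $\widetilde\Omega(n^{1/4})$ is necessary under single-edge adjacency, and error $\widetilde\Omega(h^{1/2})$ is necessary for $h$ terminals in graphs with $\widetilde\Theta(h^2)$ vertices \cite[Appendix A and footnote 1]{FLZ}. Both bounds allow approximate privacy. Theorem \ref{thm:main} therefore gives the optimal exponent for both kinds of privacy, and for every polynomial number of terminals.

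\textbf{Comparison with the upper bounds.} The algorithms of \cite{FLZ,TE} have two advantages over ours. First, they run in polynomial time. Second, \cite{TE} uses Sealfon's original $\ell_1$ adjacency, where a total change of $1$ may be spread over any number of edges. By group privacy, our theorem covers changes to $e^{\sqrt{\ln n}}$ edges at constant $\epsilon$. It does not cover $\ell_1$ adjacency or polynomially small $\epsilon$, and the optimal exponent in those settings remains open.

\subsection{Our approach and techniques}

\textbf{Local entropy.} The inputs within $r$ neighboring steps of a given input can have about $r\ln n$ bits of entropy. We show that, at resolution $n^{1/4+o(1)}$, their distance tables have entropy only $\eta r$ for a very small $\eta$. A general mechanism turns this into privacy. To bound the entropy, we take an arbitrary distribution on these inputs and construct a summary that has little information about the input and yet determines all distances approximately. The summary is used only in the analysis.

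\textbf{Clipping.} Landmarks reduce the problem to paths that collect about $\sqrt n$ units of perturbation. If the perturbations were independent, such distances would concentrate within $n^{1/4}$. We split the graph recursively. At each node we clip the distance tables of the children around public centers, which bounds their influence on the parent. We then show that the clipping changes little. A union bound over all table entries would lose too much at each node. We avoid it by showing that the entries are nearly determined by the distances among a few hubs.

\textbf{Paying for dependence.} The perturbations are not independent. We restore concentration by revealing information proportional to their total correlation, which may be as large as the whole entropy. We therefore keep summaries at many precisions. Each precision pays only for the \emph{increase} in total correlation from it to the next finer one. Total correlation also reduces the size of the joint summary, and these two effects make the information decay geometrically toward the coarsest precision.

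\section{Preliminaries}

\textbf{Notation.} Let $F(w)\in\R^k$ be the vector of requested distances, and let
\[
\dist(w,w')=\sum_e\lceil|w_e-w'_e|\rceil .
\]
This is an integer-valued metric, neighbors are at distance at most $1$, and $\|F(w)-F(w')\|_\infty\le\dist(w,w')$. We fix $\gamma\in(0,1/100)$ and take $n$ large. Constants in $O(\cdot)$ may depend on $\gamma$. We set
\[
\eta=e^{-2\sqrt{\ln n}},\qquad \alpha=\min\{k,n\}^{1/4}n^{6\gamma}.
\]

\textbf{Information.} Entropy $H$ and mutual information $I$ are in nats, and all random variables to which they are applied take finitely many values. The total correlation of a tuple is $\TC(X_1,\dots,X_j)=\sum_iH(X_i)-H(X_1,\dots,X_j)$. Merging coordinates cannot increase it. We write $\Ent(\phi)=\E[\phi\ln\phi]-\E\phi\,\ln\E\phi$.

\textbf{Differential privacy.} A mechanism $\mathcal M$ is $\epsilon$-differentially private if $\Pr[\mathcal M(w)\in O]\le e^\epsilon\Pr[\mathcal M(w')\in O]$ for all neighbors $w,w'$ and all events $O$.

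\section{Our Algorithm}

The algorithm relies on the following theorem, which we prove in Appendix \ref{sec:entropy}.

\begin{thm}\label{thm:entropy}
For every $w^0\in\R^E_{\ge0}$ and every integer $0\le r\le n^3$, the ball $\{w\ge0:\dist(w,w^0)\le r\}$ can be partitioned into at most $e^{\eta r}$ classes on each of which $F$ has $\ell_\infty$ diameter at most $\alpha$.
\end{thm}

Given distributions $(P_v)_{v\in\mathcal W}$ on a finite set $\mathcal Y$, define their \emph{envelope} at any input $w$ by
\[
\overline P^{\lambda}_w(y)=\sup_{v\in\mathcal W}e^{-\lambda\,\dist(w,v)}P_v(y).
\]
Sampling from an envelope is private, and it is accurate if the total mass of the envelope is small. Algorithm \ref{alg:main} reduces this mass in a constant number of rounds.

\begin{algorithm}[h]
\caption{Private release of distances}\label{alg:main}
\begin{algorithmic}[1]
\STATE Add $\mathrm{Lap}(2/\epsilon)$ noise to each weight and round to an integer, obtaining $\widetilde w$.
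\STATE Let $\mathcal W=\{v\in\R^E_{\ge0}:\|v-\widetilde w\|_\infty\le n\}$. If $\mathcal W$ is empty, return $0$.
\STATE Partition $\mathcal W$ by Theorem \ref{thm:entropy} with $r=n^3$. Let $\mathcal Y$ contain one value of $F$ from each class, and let $P_v$ be the point mass at the value chosen for the class of $v$.
\STATE Set $\lambda=\eta$, $S=n^3$, $A=\alpha$.
\FOR{$\lceil4/\gamma\rceil$ rounds}
\STATE Let $\theta=(S+1)/(\alpha n^\gamma)$ and $G_v(y)=\overline P^\lambda_v(y)\exp\big(-\theta(\|y-F(v)\|_\infty-A)_+\big)$.
\STATE For all $v\in\mathcal W$, replace $P_v$ by the normalized restriction of $G_v$ to $\{y:\|y-F(v)\|_\infty\le A+\alpha n^\gamma\}$.
\STATE Replace $(\lambda,S,A)$ by $\big(6\lambda,\ 2(S+1)n^{-\gamma}+\ln(4/\eta),\ A+\alpha n^\gamma\big)$.
\ENDFOR
\STATE Return $y\in\mathcal Y$ with probability proportional to $\overline P^{2\lambda}_w(y)$.
\end{algorithmic}
\end{algorithm}

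\textbf{Privacy analysis.} Only the first and last lines read $w$. The first is the Laplace mechanism. In the last, each sampling weight changes by a factor of at most $e^{2\lambda}$ between neighbors.

\textbf{Utility analysis.} Each round divides the logarithm of the envelope's mass by about $n^\gamma$ and adds $\alpha n^\gamma$ to the error. Appendix \ref{sec:analysis} gives the details.

\section{Related work}

\textbf{Private distances.} Random landmarks were used in \cite{CGK,FLL}. The terminal mechanisms of \cite{FLZ,TE} privately select edges that lie near many shortest paths. Our hubs are also points near shortest paths, but they are never released. The question of obtaining square-root cancellation along short paths is raised in \cite{TE}, for hop-bounded distances. We obtain such cancellation for true distances and do not settle that question.

\textbf{Envelopes and packing.} Packing gives lower bounds for pure privacy \cite{HT}, and Algorithm \ref{alg:main} is a converse of sorts. Envelopes of output distributions were used in \cite{BCSZ} to extend private mechanisms and in \cite{Fit} for query release.

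\textbf{Correlation and concentration.} Austin \cite{Aus} decomposes measures of small dual total correlation into nearly product measures. Lemma \ref{lem:decomp} is in this spirit. Its proof is the convex-envelope argument used for hypercontractivity in \cite{AGKN}. We then apply the entropy method \cite{BLM}.

\textbf{Graph tools.} We use exponential shifts \cite{MPX}, greedy spanners \cite{ADDJS}, and the Winnow update \cite{Lit}. Charging cuts to volume growth goes back to \cite{Sey,FRT}.

\appendix

\section{Main Tools}

\textbf{Spanners.} For every integer $j\ge1$, every metric on $t$ points is approximated within a factor $2j-1$ by the shortest paths in a set of at most $t^{1+1/j}+t$ of its pairs \cite{ADDJS}.

\textbf{Random partitions.} The next lemma is the method of \cite{MPX}.

\begin{lem}\label{lem:shift}
Let $f_1,\dots,f_t$ be $1$-Lipschitz functions on a finite metric space and let $\rho>0$. There is a random partition into parts $1,\dots,t$ such that every $v$ in part $i$ has $f_i(v)\le\min_jf_j(v)+\rho$, and every set of diameter $\delta$ is split with probability at most $4\delta\ln(2t)/\rho$.
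\end{lem}
\begin{proof}
Draw independent exponential variables $\chi_i$ of rate $\mu=\ln(2t)/\rho$, and put $v$ in the part that minimizes $f_i(v)-\chi_i$. A set containing $v$ is split only if the two smallest values at $v$ are within $2\delta$ of each other. By memorylessness, this has probability at most $2\mu\delta$. Now condition on $\max_i\chi_i\le\rho$, which has probability at least $1/2$.
\end{proof}

\textbf{Restoring concentration.} Let $X=(X_{ij})$ consist of \emph{blocks} $X_i$, each made of at most $q$ \emph{sub-blocks} $X_{ij}$.

\begin{lem}\label{lem:decomp}
There is a random variable $U$, generated from $X$, such that
\begin{equation}\label{eq:decomp}
I(U;X)+4q\,\TC\big((X_i)_i\mid U\big)\le4q\,\TC\big((X_{ij})_{ij}\big),
\end{equation}
and such that, conditioned on any value of $U$, the following hold.
\begin{enumerate}
\item[(a)] $\E\exp\big(\frac12\sum_i\psi_i(X_i)\big)\le\prod_i\big(\E e^{\psi_i(X_i)}\big)^{1/2}$ for all functions $\psi_i$.
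\item[(b)] Suppose that $f$ is a function of one block and that, for each argument $x$, there are $c_j\ge0$ with $\sum_jc_j^2\le1$ such that changing the $j$th sub-block of $x$ increases $f$ by at most $c_j$. Then $\E e^{|f-\E f|}\le2e^6$.
\end{enumerate}
\end{lem}
\begin{proof}
Write $X_{i,-j}$ for block $i$ without sub-block $j$. Let $\mathrm{DTC}_i=H(X_i)-\sum_jH(X_{ij}\mid X_{i,-j})$. Then
\[
0\le \mathrm{DTC}_i\le\sum_jI(X_{ij};X_{i,-j})\le q\,\TC\big((X_{ij})_j\big).
\]
For a law $\nu$ of $X$, let $\Psi(\nu)=2\sum_i\mathrm{DTC}_i+4q\,\TC((X_i)_i)-H(X)$. Write the given law as a mixture that minimizes the average of $\Psi$. A finite minimizer exists by continuity and Carath\'eodory's theorem. Let $U$ be the index of the component. Comparing with the trivial mixture gives (\ref{eq:decomp}).

Let $\nu$ be a component and let $\nu'\ll\nu$. Split off from $\nu$ a copy of $\nu'$ of weight $t$. For each marginal, this lowers the average entropy by $t$ times the Kullback--Leibler divergence of $\nu'$ from $\nu$ on that marginal, up to $O(t^2)$. Let $\mathsf D$ and $\mathsf D_i$ be the divergences for $X$ and $X_i$. Let $\mathsf D_{ij}\le\mathsf D_i$ be the conditional divergence for $X_{ij}$ given $X_{i,-j}$. Minimality, with $t\to0$, gives
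\begin{equation}\label{eq:local}
(4q+2)\sum_i\mathsf D_i\le(4q+1)\mathsf D+2\sum_{i,j}\mathsf D_{ij}.
\end{equation}
Hence $\sum_i\mathsf D_i\le2\mathsf D$, and the Gibbs variational principle gives (a).

If $d\nu'/d\nu$ depends only on block $i$, then $\mathsf D=\mathsf D_i$. Every other block contributes at least as much to the left side of (\ref{eq:local}) as to the right, so $\mathsf D_i\le2\sum_j\mathsf D_{ij}$. Equivalently, $\Ent(\phi)\le2\sum_j\E\,\Ent_j(\phi)$ for positive functions $\phi$ of block $i$, where $\Ent_j$ is taken conditionally on $X_{i,-j}$.

Let $f_j$ be the value of $f$ after resampling $X_{ij}$ from this conditional law. Then $|f_j-f|\le1$. For $|\theta|\le1$, Jensen's inequality and exchangeability give
\[
\E\,\Ent_j(e^{\theta f})\le\E\big[\theta(f_j-f)(e^{\theta f_j}-e^{\theta f})\mathbf 1_{f_j>f}\big]\le e\theta^2\,\E\big[(f_j-f)_+^2e^{\theta f}\big].
\]
Thus $\Ent(e^{\theta f})\le6\theta^2\E e^{\theta f}$. Integrating (Herbst's argument) gives $\ln\E e^{\theta(f-\E f)}\le6\theta^2$, and (b) follows.
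\end{proof}

\section{Algorithm Analysis}\label{sec:analysis}

We prove Theorem \ref{thm:main} assuming Theorem \ref{thm:entropy}. The set $\mathcal W$ has $\dist$-diameter at most $n^3$. So every ball in $\mathcal W$ of integer radius $r$ has a partition as in Theorem \ref{thm:entropy}.

\subsection{Privacy Analysis}

The first line is $(\epsilon/2)$-private. Fix its output. By the triangle inequality, $\overline P^{2\lambda}_w(y)$ changes by a factor of at most $e^{2\lambda}$ between neighbors, so the last line is $4\lambda$-private. At that point $4\lambda=4\cdot6^{\lceil4/\gamma\rceil}\eta\le\epsilon/2$. Composition shows that the algorithm is $\epsilon$-private.

\subsection{Utility Analysis}

\begin{lem}\label{lem:round}
Initially and after each round, for every $v\in\mathcal W$, the distribution $P_v$ is supported within distance $A$ of $F(v)$, and $\sum_y\overline P^\lambda_v(y)\le e^S$.
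\end{lem}
\begin{proof}
This holds initially since $|\mathcal Y|\le e^{n^3}$. Consider a round, and write $P'_v$ for the new distributions. Let $Z_v=\sum_yG_v(y)$. We have $Z_v\ge1$ because $G_v\ge P_v$. The restriction removes mass at most $e^Se^{-(S+1)}\le Z_v/2$, so $P'_v\le2G_v/Z_v$.

Fix $v$ and partition the ball of radius $r$ around it. If $v'$ and $v''$ are in the same class, then $G_{v'}$ and $G_{v''}$ agree pointwise within a factor $e^{2\lambda r+\theta\alpha}$. Hence $P'_{v'}\le2e^{4\lambda r+2\theta\alpha}G_{v''}/Z_{v''}$. Take one representative $v''$ per class, sum over $r$, and use $\eta\le\lambda$. The new envelope at $v$ has mass at most
\[
\sum_{r\ge0}e^{-6\lambda r}\cdot e^{\eta r}\cdot2e^{4\lambda r+2\theta\alpha}\le\frac4\eta\,e^{2\theta\alpha},
\]
which is $e^S$ for the updated $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
At the end, $S\le2\ln(4/\eta)$ and $A=O(\alpha n^\gamma)$. With probability at least $1-1/(2n)$ we have $w\in\mathcal W$, and then $\sum_y\overline P^{2\lambda}_w(y)\ge1$. If $\|y-F(w)\|_\infty>A+r$, then $P_v(y)>0$ forces $\dist(v,w)>r$, so $\overline P^{2\lambda}_w(y)\le e^{-\lambda r}\overline P^\lambda_w(y)$. Such outputs have total probability at most $e^{S-\lambda r}$. Taking $r=(S+\ln 2n)/\lambda=n^{o(1)}$ gives error at most $\min\{k,n\}^{1/4}n^{8\gamma}$. Finally, replace $\gamma$ by $\gamma/8$.
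\end{proof}

\section{The local entropy bound}\label{sec:entropy}

Fix $w^0$ and $1\le r\le n^3$. Call $w\ge0$ \emph{admissible} if $\dist(w,w^0)\le r$ and all entries of $z=w-w^0$ are multiples of $1/n$. Let $g$ be the power of two in $[(\ln n)^{1/10},2(\ln n)^{1/10})$, and set
\begin{gather*}
\Delta=\lceil n^{2\gamma}\rceil,\qquad J=\Delta\big\lceil\sqrt{\min\{r,n\}}\big\rceil,\qquad q=2g^2,\qquad K=\lceil40/\gamma\rceil,\\
G=g^K,\qquad R=q^K,\qquad\omega=e^{(\ln n)^{\gamma/10}},\qquad W=\lceil(\ln n)^{3/4}\rceil .
\end{gather*}
Note that $G^\gamma\ge\ln^4n$, and that $G$ and $R$ are polylogarithmic in $n$. Whenever we refer to \emph{the} shortest path or walk, ties are broken by a fixed rule.

\subsection{A coarse description}

For an admissible $w$ and a vector $\bar w$, define the \emph{surplus} $\xi=(\bar w-w)_+$.

\begin{lem}\label{lem:coarse}
Each admissible $w$ has a description, out of at most $\exp(O(rn^{-\gamma}\ln^5n))$ possibilities, that determines weights $\bar w$, a metric $\varrho$ on $V$ and a set $T\subseteq V$ with the following properties, for a constant $c\ge1$.
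\begin{enumerate}
\item $\xi_e\le2\Delta$ for every edge $e$.
\item $\max\{d_w,\Delta\}\le\varrho\le\min\{d_{\bar w}+\Delta,\ c(d_w+\Delta)\}$ on pairs of distinct vertices.
\item $T$ meets every subpath of surplus at least $J$ of the shortest path between any two vertices. The description also determines $\lceil d_w\rceil$ on $T\times T$.
\end{enumerate}
\end{lem}
\begin{proof}
List the at most $r/\Delta$ edges with $|z_e|>\Delta$ and their values, and move $w^0$ to $w$ on them. We may then assume $\|z\|_\infty\le\Delta$.

Start with $\zeta_e=1/|E|$, and always let $\bar w_e=w^0_e+\min\{2\zeta_e,\Delta\}$. Suppose $d_w(u,v)>d_{\bar w}(u,v)+\Delta$ for some pair. Record the pair, and let $P$ be the set of edges with $2\zeta_e<\Delta$ on the $\bar w$-shortest $u$--$v$ path. The other edges of this path have $w_e\le\bar w_e$, so $z_+(P)>2\zeta(P)+\Delta$. Double $\zeta$ on $P$. The nonnegative potential
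\[
\sum_e\big((z_e)_+\ln((z_e)_+/\zeta_e)-(z_e)_++\zeta_e\big)
\]
starts at $O(r\ln n)$ and drops by $z_+(P)\ln2-\zeta(P)\ge(\Delta+\zeta(P))/3$. So the process stops after $O(r\ln n/\Delta)$ recorded pairs, which determine $\bar w$. At the end, $d_w\le d_{\bar w}+\Delta$, $\|\xi\|_1=O(r\ln n)$ and $\xi_e\le2\Delta$.

For $\theta\ge\Delta$, let $T_\theta$ be a smallest vertex set that meets all subpaths of surplus at least $\theta$ of the $w$-shortest paths. There are at most $n^4$ such subpaths. Sampling edges in proportion to $\xi$ shows that $|T_\theta|=O(r\ln^2n/\theta)$. Sampling vertices uniformly shows that $|T_\theta|=O(n\Delta\ln n/\theta)$. Thus $T=T_J$ has $|T|^2=O(r\ln^4n/\Delta)$, and we record all of its rounded distances. Each has $O(r)$ possible values.

We also record a spanner of the metric $\lceil d_w\rceil+\Delta$ on $T_\Delta$, with constant stretch and $O(n^\gamma|T_\Delta|)$ edges. Let $\varrho$ be the shortest-path metric generated by these edges and by all pairs with length $d_{\bar w}+\Delta$. Only the bound $\varrho\le c(d_w+\Delta)$ needs checking. Use the spanner between the first and last vertices of $T_\Delta$ on a shortest path. The two remaining ends, or the whole path if it misses $T_\Delta$, have surplus less than $3\Delta$. On each of them $d_{\bar w}$ exceeds $d_w$ by less than $3\Delta$.
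\end{proof}

Until Section \ref{sec:finish}, we fix a description and consider only weights $w$ that have it.

\textbf{Timed walks.} A \emph{state} is a pair $(v,i)$ with $v\in V$ and \emph{time} $i\in\{0,1/n,\dots,4J\}$. There are $N\le n^3$ states. A move from $(u,i)$ to $(v,i')$ requires $i'\ge i$ and is one of the following:
\begin{itemize}
\item a \emph{wait}, of weight $0$, if $u=v$;
\item a \emph{jump}, of weight $\varrho(u,v)+\Delta$, if $u\ne v$;
\item an \emph{edge move}, of weight $w_{uv}$, if $uv\in E$ and $i'-i\ge\xi_{uv}$.
\end{itemize}
For $B\subseteq V$, let $D_B(s,t)$ be the least weight of a walk from state $s$ to state $t$ whose edge moves have both endpoints in $B$. This table is determined by the weights of the edges that touch $B$. Let $\pi(s,t)$ be the weight of the direct wait or jump. All tables are $+\infty$ when $t$ is earlier than $s$, and we ignore such entries.

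Every walk from $u$ to $v$ has weight at least $d_w(u,v)$. If its duration is $j$, then its weight is also at least $\varrho(u,v)-j-\Delta$. Indeed, a stretch without jumps has weight at least $d_{\bar w}$ minus its duration, and each jump pays an extra $\Delta$. In particular, $D_B\le\pi\le D_B+n$.

\textbf{Chunks.} Traverse a shortest walk for $D_B$, and close a \emph{chunk} as soon as its weight and its duration have both reached $\Delta$. Attach any remainder to the last chunk. If no chunk closes, call the walk \emph{short}. Put $a_W=8c\Delta$.

\begin{lem}\label{lem:chunk}
The value of $\pi$ on the ends of a chunk, or of a short walk, exceeds its weight by at most $a_W$. For a $\varrho$-ball of radius $4\rho$ with $\rho\ge\Delta$, all but two of the chunks that meet the ball have total $\varrho$-diameter $O(\rho)$.
\end{lem}
\begin{proof}
For a walk of weight or duration less than $\Delta$, the value of $\varrho$ on its ends exceeds its weight by at most $2c\Delta$. For one move the excess is at most $3\Delta$. A chunk is a single move between two such walks, which proves the first claim.

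The subwalk between the first and last visits to the ball has weight at most $8\rho+\Delta$, since a jump is available. It contains all but two of the chunks that meet the ball. A chunk has weight at least $\Delta$, so its diameter is at most $2c$ times its weight.
\end{proof}

\subsection{A random tree}

All balls below are in $\varrho$. To \emph{split} a set $U$ with $|U|\ge2$, let $\rho\ge\Delta$ be the least radius for which a ball around some $o\in U$ contains more than half of $U$. Call $v\in U$ \emph{heavy} if the ball of radius $\rho/16$ around it contains more than $|U|/G$ points of $U$. Take a maximal set of heavy points at pairwise distances above $\rho/8$. It has fewer than $G$ points. Apply Lemma \ref{lem:shift} three times.
\begin{enumerate}
\item On $U$, use width $\rho$, the function $\varrho(\cdot,o)$ and the constant function $3\rho$. The part of the constant has fewer than $|U|/2$ points. The other, \emph{inner} part lies within $4\rho$ of $o$.
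\item On the inner part, use width $\rho/4$, the distances to the chosen heavy points and the constant $\rho/2$. The part of the constant is the \emph{dust}, and it has no heavy point. Every other part lies in a ball of radius $3\rho/4$ and so has at most $|U|/2$ points. Merge these parts into at most three sets of size at most $|U|/2$.
\item On the dust, use width $\rho/16$ and the distances to all of its points. Each resulting \emph{dust part} has at most $|U|/G$ points.
\end{enumerate}
A split thus gives dust and at most four sets of at most half the size. Consider the chunks of one shortest walk that lie in $U$. Only those meeting the ball of radius $4\rho$ around $o$ can be cut. By Lemmas \ref{lem:shift} and \ref{lem:chunk}, the expected number cut is $O(\ln G)$ in steps 1 and 2, and $O(\ln n)$ in step 3.

The tree has root $V$ and singleton leaves. To expand a node $I$, split it, split the resulting non-dust sets that are not singletons, and continue for $\log_2g$ rounds. The children of $I$ are the dust parts and the at most $g^2$ final non-dust sets. Each of the latter is a singleton or has size at most $|I|/g$. We arrange the children into at most $q$ \emph{groups}. The dust parts of one split form one group, and every other child is a group by itself.

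The \emph{checkpoints} are the root, the leaves, the dust parts, and every node $K$ levels below its nearest checkpoint ancestor. The \emph{inputs} of a checkpoint $B$ are its nearest checkpoint descendants. The \emph{inner nodes} of $B$ are $B$ itself and the nodes strictly between $B$ and its inputs. A non-leaf input has size at most $|B|/G$, so the number $\mathrm{dep}(B)$ of checkpoints above $B$ is at most $L=\lfloor\log_Gn\rfloor+1$. The inner nodes of $B$ involve at most $R$ splits in total.

\textbf{Pieces.} Let $P$ be a run of consecutive chunks inside an inner node $I$. A chunk of $P$ is \emph{dropped} if its vertices do not lie in one child of $I$. The \emph{pieces} of $P$ are the maximal runs of chunks inside one child. No piece lies in a leaf, since chunks have positive weight.

\begin{lem}\label{lem:tree}
Fix $I$, $P$ and a chunk $Q$ of $P$. If $Q$ lies in a child $I'$, let $\mathrm{mult}(Q)$ be the number of pieces of $P$ in the group of $I'$. Then $\E[\mathrm{mult}(Q)(|I'|/|I|)^\gamma]\le1$, where the quantity is $0$ if $Q$ is dropped.
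\end{lem}
\begin{proof}
Every piece in the group, except possibly the last, is followed by a chunk that was cut by one of the at most $\log_2g$ splits leading to that group. Step 3 matters only if the group is dust. So the expectation is at most
\[
O(\ln g\ln G)\,g^{-\gamma}+O(\ln g\ln n)\,G^{-\gamma}\le1.\qedhere
\]
\end{proof}

\textbf{Tolerances.} For a checkpoint $B$, define the \emph{region}
\[
\Reg_B(s,t;\sigma)=\{x:D_B(s,x)+D_B(x,t)\le D_B(s,t)+\sigma\}.
\]
We define a tolerance $\tau_B(s,t)\ge1$, depending on $w$ and the tree, from the leaves up. At a leaf, $\tau_B=1$. Given $\tau_C$, let
\[
\tau_C^\sharp(s,t)=\tau_C(s,t)+2\max_{\sigma\ge0}\ \operatorname*{avg}_{x\in\Reg_C(s,t;\sigma)}\big(\tau_C(s,x)+\tau_C(x,t)\big).
\]
For a non-leaf checkpoint $B$, take the shortest walk for $D_B(s,t)$ and cut it into pieces recursively until they lie in inputs. For a piece in an input $C$, let $\kappa$ be $\tau_C^\sharp$ of its ends. For a piece $P$ in an inner node, let
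\[
\kappa(P)^2=\sum_{\text{groups}}\Big(\sum_{\text{pieces $P'$ of $P$ in the group}}\kappa(P')\Big)^2 .
\]
Let $\kappa$ be the value for the whole walk, and let $\mathrm{dr}$ be the total number of chunks dropped in this recursion. For a short walk, put $\kappa=0$ and $\mathrm{dr}=1$. Define
\[
\tau_B(s,t)=\Gamma\cdot(\kappa+\mathrm{dr}),\qquad\Gamma=2^{K+3}\Gamma_0,
\]
where $\Gamma_0=O(G^\gamma\ln n)$ is the number in Lemma \ref{lem:conc} below.

\begin{lem}\label{lem:tolerance}
Fix $w$ and states $s,t$. Over the random tree, $\E\,\tau_V(s,t)^2\le n^{4\gamma+o(1)}J/\Delta$.
\end{lem}
\begin{proof}
Let $\ell(s,t)$ be the larger of $1$ and the duration from $s$ to $t$ divided by $\Delta$. We show by induction that, over the subtree of a checkpoint $B$,
\[
\E\,\tau_B(s,t)^2\le\mu_B\,\ell(s,t),\qquad\mu_B=R^2\Phi^{L-\mathrm{dep}(B)}|B|^\gamma,
\]
for a suitable $\Phi=O(\Gamma^2\ln^2n)$. This is clear at a leaf.

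The regions of an input $C$ do not depend on its subtree, and they are initial segments of one ordering of the states between $s$ and $t$. An average over an initial segment is at most twice the average over the next segment whose size is a power of two, or over all of these states. Bounding the maximum by the sum of these $O(\ln n)$ averages gives $\E\,\tau_C^\sharp(s,t)^2\le O(\ln^2n)\mu_C\,\ell(s,t)$.

Apply Cauchy--Schwarz within each group. Then $\kappa^2$ is at most the sum, over the pieces in inputs, of $(\tau^\sharp)^2$ times the product of the values of $\mathrm{mult}$ above that piece. The value $\ell$ of a piece is the sum of those of its chunks. Applying Lemma \ref{lem:tree} to each chunk, one level at a time, gives $\E\kappa^2\le O(\ln^2n)(\mu_B/\Phi)\ell(s,t)$.

Also $\mathrm{dr}\le\ell(s,t)$ and $\E\,\mathrm{dr}=O(R\ln n)\le R^2$. So $\E\,\mathrm{dr}^2\le(\mu_B/\Phi)\ell(s,t)$, which completes the induction. Finally, $\Phi=O(G^{3\gamma})$ and $L=o(\ln n)$, so $\Phi^L\le n^{3\gamma+o(1)}$.
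\end{proof}

\subsection{Concentration between checkpoints}

Fix the tree and a non-leaf checkpoint $B$. Let $p$ be a fixed nonnegative table with zero diagonal that satisfies the triangle inequality. Let $X=(X_C)$ be random variables indexed by the inputs, where $X_C$ determines a nonnegative table $t_C$.

Let $Z$ be a set of at most $\lceil5\omega\ln N\rceil$ states, called \emph{hubs}, and put $p_Z(s,t)=\min_{x\in Z}\big(p(s,x)+p(x,t)\big)$. A \emph{budget} is a power of two $\beta\in[1,n]$. For an input $C$, define
\[
M_C(s,t,\beta)=\min\big\{p_Z(s,t),\ \max\{t_C(s,t),\ p_Z(s,t)-\beta\}\big\}.
\]
For an inner node $I$, let $M_I(s,t,\beta)$ be the minimum of
\begin{equation}\label{eq:program}
p(s,s_1)+M_{I_1}(s_1,t_1,\beta_1)+p(t_1,s_2)+\dots+M_{I_j}(s_j,t_j,\beta_j)+p(t_j,t)
\end{equation}
over all $j\ge0$, children $I_i$ of $I$, states and budgets, subject to
\begin{equation}\label{eq:budget}
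\sum_{\text{groups}}\Big(\sum_{i:\,I_i\text{ in the group}}\beta_i\Big)^2\le\beta^2 .
\end{equation}
For $j=0$, the expression (\ref{eq:program}) is $p(s,t)$.

\begin{lem}\label{lem:hubs}
For an inner node $I$,
\[
0\le\min\Big\{p(s,t),\ \min_{x,y\in Z}\big(p(s,x)+M_I(x,y,\beta)+p(y,t)\big)\Big\}-M_I(s,t,\beta)\le2\beta .
\]
\end{lem}
\begin{proof}
The lower bound is the triangle inequality for $p$. For the upper bound, expand an optimal expression down to the inputs. If no input entry occurs, its value is $p(s,t)$. Otherwise, replace the first and last input entries by their values of $p_Z$, attained at hubs $x$ and $y$. This adds at most $2\beta$. The terms before $x$ sum to at least $p(s,x)$, and those after $y$ sum to at least $p(y,t)$. Deleting entries preserves (\ref{eq:budget}) at every level, so the terms in between sum to at least $M_I(x,y,\beta)$. If there is only one input entry, take $x=y$ and use $M_I(x,x,\beta)=0$.
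\end{proof}

\begin{lem}\label{lem:conc}
There is a number $\Gamma_0=O(G^\gamma\ln n)$, depending only on $n$ and $\gamma$, and a random variable $U$ generated from $X$ with $I(U;X)\le4q\,\TC(X)$, such that the following holds for each $Z$. The variable $U$ determines a table $\widehat M_B$ that, with probability at least $1-n^{-19}$, satisfies $|M_B(s,t,\beta)-\widehat M_B(s,t,\beta)|\le\Gamma_0\beta$ for all $s,t,\beta$.
\end{lem}
\begin{proof}
Number the levels below $B$ so that $B$ has level $0$. Let $\Pi_l$ be the partition of the inputs with one block for each inner node at level $l$ and a singleton block for each input at level at most $l$. Then $\Pi_K$ consists of singletons.

For $l=K-1,\dots,0$, condition on $U_{>l}$ and let $U_l$ be given by Lemma \ref{lem:decomp}. The blocks are those of $\Pi_l$, and the sub-blocks of an inner node are its groups. The sub-blocks coarsen $\Pi_{l+1}$, so
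\[
I(U_l;X\mid U_{>l})+4q\,\TC(\Pi_l\mid U_{\ge l})\le4q\,\TC(\Pi_{l+1}\mid U_{>l}).
\]
Summing proves the information bound for $U=(U_l)_l$, which does not depend on $Z$.

We define centers $\widehat M_I$ from the bottom up, and write $e_I=\max_{s,t,\beta}|M_I-\widehat M_I|/\beta$. For an input, let $\widehat M_C=p_Z$, so that $e_C\le1$. Let $Y$ be the largest possible number of triples $(x,y,\beta)$ with $x,y\in Z$, and put
\[
b_0=\ln(2e^6YR),\qquad b=2b_0+2=O(g^\gamma),\qquad\sigma_l=b^{K-l}.
\]

Let $I$ be an inner node at level $l$, and write $\sigma=\sigma_{l+1}$. Clip each entry of each child's table to within $\sigma\beta$ of its center, and let $\widetilde M_I$ be the resulting value of (\ref{eq:program}). By (\ref{eq:budget}), the budgets spent in one child sum to at most $\beta$. Therefore
\[
|M_I-\widetilde M_I|\le\beta\sum_{\text{children }I'}(e_{I'}-\sigma)_+ .
\]

Now change the variables of one group and reuse the old optimal expression. This increases $\widetilde M_I$ by at most $2\sigma$ times the budget spent in that group. By (\ref{eq:budget}), the function $f=\widetilde M_I(x,y,\beta)/(2\sigma\beta)$ satisfies the hypothesis of Lemma \ref{lem:decomp}(b).

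Define $\widehat M_I$ by the minimum in Lemma \ref{lem:hubs}, with $\E[\widetilde M_I(x,y,\beta)\mid U_{\ge l}]$ in place of $M_I(x,y,\beta)$. Let $\delta_I$ be the maximum of $|f-\E[f\mid U_{\ge l}]|$ over $x,y\in Z$ and $\beta$. Then $e_I\le2\sigma\delta_I+2+\sum_{I'}(e_{I'}-\sigma)_+$, and so
\begin{equation}\label{eq:excess}
(e_I-\sigma_l)_+\le2\sigma_{l+1}(\delta_I-b_0)_++\sum_{I'}(e_{I'}-\sigma_{l+1})_+ .
\end{equation}

Condition on $U_{\ge l}$. Lemma \ref{lem:decomp}(b) gives $\E e^{(\delta_I-b_0)_+}\le1+2e^6Ye^{-b_0}=1+1/R$. There are at most $R$ inner nodes at level $l$, so Lemma \ref{lem:decomp}(a) gives $\E\exp\big(\frac12\sum_I(\delta_I-b_0)_+\big)\le2$. Thus $\sum_I(\delta_I-b_0)_+\le2\ln(2n^{20})$, except with probability $n^{-20}$. Summing (\ref{eq:excess}) over all inner nodes, we get
\[
e_B\le\Gamma_0:=b^K\big(1+4K\ln(2n^{20})\big).\qedhere
\]
\end{proof}

\subsection{Summaries at many precisions}

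Fix the tree, and let $w$ have any distribution on admissible weights with the fixed description. For $0\le j\le W$, put $a_j=a_WR^{W-j}$. A table $\widehat D$ is \emph{$a$-accurate} for a checkpoint $B$ if $\widehat D\ge D_B$ and, for all $s,t$ and all integers $m\ge0$,
\begin{equation}\label{eq:accurate}
\big|\Reg_B\big(s,t;aR^{m+1}\tau_B(s,t)\big)\big|<\omega^{m+1}\quad\Longrightarrow\quad\widehat D(s,t)\le D_B(s,t)+aR^m\tau_B(s,t).
\end{equation}

We construct random variables $Y_B^0,\dots,Y_B^W$ for each checkpoint $B$. Each $Y_B^j$ determines $Y_B^{j-1}$ and a nonnegative table $\widehat D_B^j$. The variable $Y_B^W$ determines the weights of the edges touching $B$, and we take $\widehat D_B^W=D_B$.

At a leaf, $Y_B^W$ consists of these weights. For $j<W$, the variable $Y_B^j$ is constant and $\widehat D_B^j=\pi=D_B$.

At any other checkpoint, let $X^j=(Y_C^j)_C$, where $C$ ranges over the inputs. For each $j<W$, condition on $X^j$ and do the following.
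\begin{enumerate}
\item Let $p$ be the shortest-path closure of the entrywise minimum of $\pi$ and the tables $\widehat D_C^j$.
\item Apply Lemma \ref{lem:conc} to $X^{j+1}$ with $t_C=\widehat D_C^{j+1}$, using fresh randomness. Call the resulting variable $U^j$.
\item For each pair $s,t$ and each nonempty sublevel set $\mathcal S$ of $x\mapsto p(s,x)+p(x,t)$, fix a hub set $Z(\mathcal S)$ with the following property. For every pair $s',t'$, it contains one of the $\lceil|\mathcal S|/(2\omega)\rceil$ states of $\mathcal S$ with the smallest values of $p(s',x)+p(x,t')$. A random sample of $\lceil5\omega\ln N\rceil$ states of $\mathcal S$ works with positive probability.
\item Let $\widehat D_B^j$ be the entrywise minimum of $\pi$ and all the tables $(\widehat M_B(\cdot,\cdot,\beta)+\Gamma_0\beta)_+$, over these at most $N^3$ hub sets and all budgets.
\end{enumerate}
Finally, let $Y_B^j$ consist of $X^j$ and all $U^i$ with $i\le\min\{j,W-1\}$.

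\begin{lem}\label{lem:accuracy}
With probability at least $1-n^{-5}$, every $\widehat D_B^j$ is $a_j$-accurate for $B$.
\end{lem}
\begin{proof}
By a union bound, we may assume that the conclusion of Lemma \ref{lem:conc} holds for all checkpoints, precisions and hub sets used. We proceed by induction from the leaves. The claim is trivial for leaves and for $j=W$.

Otherwise, $p\ge D_B$ and $t_C\ge D_C\ge D_B$. So every table $M_I$ is at least $D_B$, and therefore $\widehat D_B^j\ge D_B$.

Fix $s,t,m$ satisfying the hypothesis of (\ref{eq:accurate}). Write $A=a_jR^m$ and $\tau=\tau_B(s,t)$, so that
\begin{equation}\label{eq:small}
|\Reg_B(s,t;AR\tau)|<\omega^{m+1}.
\end{equation}
If $A\tau\ge n$ or the shortest walk is short, the table $\pi$ is already accurate enough. So assume that neither holds.

Let piece $i$ of the walk lie in input $C_i$, with ends $s_i,t_i$ and weight $d_i=D_{C_i}(s_i,t_i)$. Write $\tau_i$ and $\tau_i^\sharp$ for its two tolerances. We have $\tau_i^\sharp\le\kappa\le\tau$, and $\sum_i\tau_i^\sharp\le R\kappa$ by Cauchy--Schwarz at each level. Moreover,
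\[
\Reg_{C_i}(s_i,t_i;\sigma)\subseteq\Reg_B(s,t;\sigma)\qquad\text{for all }\sigma\ge0 .
\]
By (\ref{eq:small}), we can apply (\ref{eq:accurate}) with index $m$ to $C_i$ at precisions $j$ and $j+1$. This gives
\begin{equation}\label{eq:pieces}
p(s_i,t_i)\le d_i+A\tau_i^\sharp,\qquad t_{C_i}(s_i,t_i)\le d_i+A\tau_i^\sharp/R .
\end{equation}
Call piece $i$ \emph{thin} if $|\Reg_{C_i}(s_i,t_i;A\tau_i)|<\omega^m$, and \emph{thick} otherwise. For a thin piece we have $m\ge1$, and (\ref{eq:accurate}) with index $m-1$ gives $p(s_i,t_i)\le d_i+A\tau_i^\sharp/R$.

\emph{Thick pieces have hubs.} Let piece $i$ be thick. By Markov's inequality, at least $\omega^m/2$ states $x\in\Reg_{C_i}(s_i,t_i;A\tau_i)$ satisfy
\[
\tau_i+\tau_{C_i}(s_i,x)+\tau_{C_i}(x,t_i)\le\tau_i^\sharp .
\]
For such an $x$, the region $\Reg_{C_i}(s_i,x;AR\tau_{C_i}(s_i,x))$ is contained in $\Reg_{C_i}(s_i,t_i;AR\tau_i^\sharp)$, and hence in the region (\ref{eq:small}). The same holds for the pair $(x,t_i)$. Applying (\ref{eq:accurate}) to both pairs gives
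\begin{equation}\label{eq:hub}
p(s_i,x)+p(x,t_i)\le d_i+A\tau_i^\sharp .
\end{equation}
By (\ref{eq:pieces}), (\ref{eq:hub}) and Lemma \ref{lem:chunk}, all these states belong to
\[
\mathcal S=\big\{x:p(s,x)+p(x,t)\le D_B(s,t)+AR(\kappa+\mathrm{dr})\big\}.
\]
Since $p\ge D_B$, the set $\mathcal S$ lies in the region (\ref{eq:small}), so $|\mathcal S|/(2\omega)<\omega^m/2$. Thus $Z=Z(\mathcal S)$ satisfies $p_Z(s_i,t_i)\le d_i+A\tau_i^\sharp$ for every thick piece.

\emph{The clipping does not raise these entries.} Give each thick piece the budget $\beta_i\in[A\tau_i^\sharp,2A\tau_i^\sharp)$. Then $p_Z(s_i,t_i)-\beta_i\le d_i\le t_{C_i}(s_i,t_i)$, so $M_{C_i}(s_i,t_i,\beta_i)\le t_{C_i}(s_i,t_i)$. Use these entries for the thick pieces, and use $p$ for the thin pieces and the dropped chunks. Rounding budgets up at each of the $K$ levels, we satisfy (\ref{eq:budget}) throughout with a top budget $\beta\le2^{K+1}A(\kappa+\mathrm{dr})\le n$. Hence
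\[
M_B(s,t,\beta)\le D_B(s,t)+\frac AR\sum_i\tau_i^\sharp+a_W\,\mathrm{dr}\le D_B(s,t)+A(\kappa+\mathrm{dr}).
\]
The estimate $\widehat D_B^j(s,t)$ exceeds $M_B(s,t,\beta)$ by at most $2\Gamma_0\beta$. The total error is at most $A\Gamma(\kappa+\mathrm{dr})=A\tau$.
\end{proof}

\begin{lem}\label{lem:information}
With $\Lambda=4q$, we have $I(Y_V^0;w)\le2\Lambda\big(\frac{\Lambda}{\Lambda+1}\big)^{W-1}\sum_eH(w_e)$.
\end{lem}
\begin{proof}
For a non-leaf checkpoint $B$, let $T_j(B)=\TC(X^j)$. Given $w$, the summaries of different inputs are independent, so
\begin{equation}\label{eq:merge}
I(X^j;w)=\sum_CI(Y_C^j;w)-T_j(B).
\end{equation}
Since $Y_C^{j+1}$ determines $Y_C^j$, and conditioning reduces entropy,
\[
\TC(X^{j+1}\mid X^j)\le\sum_CH(Y_C^{j+1}\mid Y_C^j)-H(X^{j+1}\mid X^j)=T_{j+1}(B)-T_j(B).
\]
The variables $U^i$ with $i<j$ are generated from $X^j$ and add no information about $w$. So for $j<W$, Lemma \ref{lem:conc} gives
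\[
I(Y_B^j;w)\le\sum_CI(Y_C^j;w)-T_j(B)+\Lambda\big(T_{j+1}(B)-T_j(B)\big).
\]
Sum over $B$, and write $\mathcal T_j=\sum_BT_j(B)$. The leaves carry no information for $j<W$, so
\[
I(Y_V^j;w)+\mathcal T_j\le\Lambda(\mathcal T_{j+1}-\mathcal T_j).
\]
It follows that $\mathcal T_j\le\frac\Lambda{\Lambda+1}\mathcal T_{j+1}$ and $I(Y_V^0;w)\le\Lambda\mathcal T_1$.

For $j=W$, we have $I(Y_B^W;w)=I(X^W;w)$. Summing (\ref{eq:merge}) shows that $\mathcal T_W$ is at most the sum of the entropies of the leaves. This is at most $2\sum_eH(w_e)$, since each edge touches two leaves.
\end{proof}

\subsection{Completing the proof}\label{sec:finish}

\begin{lem}\label{lem:summary}
Let $3/\eta\le r\le n^3$, and let $w$ have any distribution on admissible weights. There is a random variable $Y$ with $I(Y;w)\le\eta r/4$ from which, with probability at least $1/2$, all distances $d_w(u,v)$ can be estimated within $\min\{r,n\}^{1/4}n^{4\gamma+o(1)}$.
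\end{lem}
\begin{proof}
The variable $Y$ consists of the description of Lemma \ref{lem:coarse}, of $\lceil2\log_2n\rceil$ independent random trees, and of the summary $Y_V^0$ for each tree. Each summary is built for the law of $w$ given the description. Given the description, the trees are independent of $w$. For the information bound we may therefore condition on them.

\emph{Information.} Let $p_e=\Pr[z_e\ne0]$, so that $\sum_ep_e\le r$. We have $H(w_e)\le p_e\ln(e/p_e)+p_e\ln(2nr)$, and hence $\sum_eH(w_e)=O(r\ln n)$. Conditioning on the description does not increase this on average. The summaries are independent given $w$ and the trees, so their information is subadditive. Since $W/\Lambda=\Omega((\ln n)^{0.55})$, Lemmas \ref{lem:coarse} and \ref{lem:information} give $I(Y;w)\le\eta r/4$.

\emph{Accuracy.} Let $m=\lceil\ln N/\ln\omega\rceil$. The hypothesis of (\ref{eq:accurate}) always holds for this $m$, and $R^{W+m}=n^{o(1)}$. Let $\widehat d(u,v)$ be the minimum over the trees of $\widehat D_V^0((u,0),(v,4J))$.

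By Lemma \ref{lem:tolerance} and Markov's inequality, a fixed pair has $\tau_V\le n^{2\gamma+o(1)}\sqrt{J/\Delta}$ in each tree with probability at least $3/4$. By Lemma \ref{lem:accuracy} and a union bound, with probability at least $1/2$, all pairs satisfy
\[
d_w(u,v)\le\widehat d(u,v)\le D_V((u,0),(v,4J))+\min\{r,n\}^{1/4}n^{4\gamma+o(1)}.
\]

If some shortest $u$--$v$ path has surplus at most $3J$, it can be traversed by edge moves in time at most $3J+1\le4J$. In that case $D_V((u,0),(v,4J))=d_w(u,v)$. In general, the shortest path either misses $T$ and has surplus less than $J$, or it reaches its first vertex of $T$, and leaves its last one, along subpaths of surplus less than $J+2\Delta\le3J$. So the estimate
\[
\min\Big\{\widehat d(u,v),\ \min_{u',v'\in T}\big(\widehat d(u,u')+\lceil d_w(u',v')\rceil+\widehat d(v',v)\big)\Big\}
\]
is at least $d_w(u,v)$ and has the claimed error.
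\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
If $r<3/\eta$, then $F$ has diameter at most $2r\le\alpha$ on the ball, and one class suffices. If $r>kn^\gamma$, rounding each coordinate of $F$ to an integer gives at most $(2r+2)^k\le e^{\eta r}$ classes.

In the remaining case, the error in Lemma \ref{lem:summary} is $o(\alpha)$. Take a maximal set of inputs in the ball whose values of $F$ are pairwise more than $\alpha/2$ apart, and let $t$ be its size. Round each of these inputs toward $w^0$ to an admissible vector. This changes every distance by at most $1$.

Apply Lemma \ref{lem:summary} to a uniformly random one of the rounded inputs. The variable $Y$ identifies it with probability at least $1/2$, so Fano's inequality gives $\frac12\ln t\le\eta r/4+\ln2$. Hence $t\le e^{\eta r}$. By maximality, every input in the ball has its value of $F$ within $\alpha/2$ of that of a chosen input, and this gives the partition.
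\end{proof}

\end{document}
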